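\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{DF}{Definition}[section]
\newtheorem{LM}[DF]{Lemma}
\newtheorem{PROP}[DF]{Proposition}
\newtheorem{THM}[DF]{Theorem}
\newtheorem{PROB}[DF]{Problem}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Quantum Groups without Quantum Subgroups]
{\bf Simple Compact Quantum Groups\\ without Quantum Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct simple compact quantum groups whose only proper quantum subgroup, normal or not, is the identity. This solves Wang's problem on the existence of simple compact quantum groups with property $FD$. The following are shown:
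(a) For centerless simple compact Lie groups $K_1,\dots,K_r$, the direct product of $K_1*\cdots*K_r$ with $A_{aut}(M_m,\tau)$ has continuously many twists of this kind when $r\geq 2$ and $m\geq 3$, and this range is sharp for twists by pairings;
(b) Every inner unitary compact matrix quantum group of Kac type is a quotient of one whose proper quantum subgroups are all central;
(c) An almost classical quantum group is simple with property $F$ exactly when it has the fusion rules of a simple compact Lie group.
\end{abstract}

\maketitle

\section{Introduction}

The study of simplicity for the compact quantum groups of Woronowicz \cite{Wor1} was begun by Wang \cite{Wsimple}. He calls a compact matrix quantum group {\bf simple} if it is connected and has neither non-trivial connected normal quantum subgroups nor non-trivial representations of dimension one. Here {\bf connected} means that the coefficients of each non-trivial irreducible representation generate an infinite dimensional algebra. The main result of \cite{Wsimple} is the simplicity of the quantum groups $B_u(Q)$ with $Q\bar Q=\pm I_n$, of $A_{aut}(B,\tau)$ with $\dim B\geq4$, and of the deformations $K_q$, $K_q^u$, $K_J$ of a simple compact Lie group $K$. All of these are {\bf almost classical}: they have the representation ring of a compact group. They also have {\bf property $F$}: each Hopf $*$-subalgebra comes from a normal quantum subgroup. Chirvasitu \cite{Ch1,Ch2} later found simple quantum groups with noncommutative representation rings, among quotients of free unitary quantum groups and among free products.

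In these results simplicity is read off from the fusion rules, which say little about quantum subgroups that are not normal. A compact quantum group has {\bf property $FD$} if all of its quantum subgroups are normal. Wang asked for a simple compact quantum group with this property in Problem 3.9 of \cite{Wsimple}, and again in Problem 5.3 of \cite{Wsurvey}. To our knowledge the question has remained open. Duals of discrete groups have property $FD$, but they are never simple, all their irreducible representations being one dimensional.

The purpose of this article is to answer the question in the strongest form, with simple quantum groups that have no non-trivial quantum subgroups at all. The paper is organized as follows.

In \S\ref{twisted} we recall the twisted product $L\bowtie_TP$ of two compact quantum groups along a pairing $T$. It has the same representation category as $L\times P$. We show that a vector fixed by a quantum subgroup in a representation of one factor produces intertwiners for the other. In \S\ref{pairings} we construct pairings with $P_m=A_{aut}(M_m,\tau)$. The main results are proved in \S\ref{main}:

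\begin{THM}\label{A}
{\rm (see Theorem \ref{nosub})}
Let $K_1,\dots,K_r$ be simple compact Lie groups with trivial center, and let $r\geq2$, $m\geq3$. There are continuously many non-isomorphic twisted products
$$G=(K_1*\cdots*K_r)\bowtie_TP_m$$
whose only quantum subgroups are $\{e\}$ and $G$. They are simple and have property $FD$.
\end{THM}

\noindent
No pairing has this effect if $r=1$ or $m=2$. The smallest case is a twist of $(SO(3)*SO(3))\times P_3$.

The construction applies much more widely. A compact quantum group is {\bf inner unitary} if its Hopf $*$-algebra has a finite dimensional $*$-representation whose kernel contains no non-zero Hopf $*$-ideal (cf.\ \cite{AB,BB}).

\begin{THM}\label{B}
{\rm (see Theorem \ref{embed})}
Every inner unitary compact matrix quantum group $G_0$ of Kac type is a quotient of a compact matrix quantum group $G$ that has the same center as $G_0$ and whose proper quantum subgroups are all central. Suppose in addition that $G_0$ is connected, has no non-trivial representations of dimension one, and has no connected central quantum subgroup other than $\{e\}$. Then $G$ is simple with property $FD$.
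\end{THM}

\noindent
In particular, every connected semisimple compact Lie group is a quotient of a simple quantum group with property $FD$.

The last section \S\ref{classical} extends the simplicity theorems of \cite{Wsimple} to all almost classical quantum groups for which they can hold:

\begin{THM}\label{C}
{\rm (see Theorems \ref{F} and \ref{semisimple})}
Let $K$ be a compact group. A compact quantum group with the representation ring of $K$ is simple with property $F$ if and only if $K$ is a simple Lie group. Some simple compact quantum group has the representation ring of $K$ if and only if $K$ is a connected semisimple Lie group.
\end{THM}

Twisting by a pairing is due to Doi and Takeuchi \cite{DT}, and the pairings we use are those underlying the vertex models of \cite{Bvertex}. Our quantum groups may be compared with the simple groups of Burger and Mozes \cite{BM}, which also arise from two free objects acting on each other. Two of our lemmas have direct predecessors. Lemma \ref{generation} is the projective case of a generation theorem of Chirvasitu \cite{Ch3}, of which we give a different proof. Lemma \ref{free} adapts the argument by which Nisnevich \cite{Nis} showed that free products of linear groups are linear.

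\medskip\noindent
{\bf Convention and Notation.}
We work with the canonical Hopf $*$-algebra $\A_G$ of a compact quantum group $G$. Quantum subgroups $H$ are given by surjections $\pi:\A_G\to\A_H$ of Hopf $*$-algebras (see Lemma 4.3 of \cite{Wsimple}). A {\em quotient} of $G$ is a Hopf $*$-subalgebra of $\A_G$, and $L_1*L_2$ is the quantum group of $\A_{L_1}*\A_{L_2}$. Simple Lie groups are connected, and the one element group is not counted as simple.

Representations $x\in\End(V_x)\otimes\A_G$ are finite dimensional and unitary, and $x_{\xi\xi}$ is the diagonal coefficient of a vector $\xi$. The symbols $\Fix_H$, $\End_H$, $\Mor_H$ refer to restrictions to $H$. A quantum subgroup is normal if each irreducible representation of $G$ is either trivial on it or has no non-zero vector fixed by it. We often use the following consequence of the faithfulness of the Haar state on $\A_G$:
\begin{equation}\label{inj}
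\pi\text{ is injective}\iff \Fix_H(x)=0\text{ for all non-trivial }x\in\Irr(G).
\end{equation}
See \cite{NT} for other standard facts.

\section{The Notion of Twisted Product}\label{twisted}

Let $L$ and $P$ be compact quantum groups of Kac type.

\begin{DF}
A {\bf pairing} of $L$ with $P$ is a family of unitaries $T^{x,y}$ on $V_x\otimes V_y$, natural in $x\in\Rep(L)$ and $y\in\Rep(P)$, such that
\begin{equation}\label{mult}
T^{x\otimes x',y}=T^{x,y}_{13}T^{x',y}_{23},\qquad
T^{x,y\otimes y'}=T^{x,y'}_{13}T^{x,y}_{12}.
\end{equation}
\end{DF}

For a pairing, $T^{x,y}=(\id\otimes\rho_y)(x)$ for unital $*$-homomorphisms $\rho_y:\A_L\to\End(V_y)$. These satisfy $\rho_{y\otimes y'}=(\rho_y\otimes\rho_{y'})\Delta^{op}$, and $\rho_{\bar y}$ is the transpose of $\rho_y\circ S$, where $S$ is the antipode. Hence $\bigcap_y\ker\rho_y$ is a Hopf $*$-ideal. We say that $T$ is {\bf faithful on $L$} if this ideal is zero.

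Let $\Sigma$ denote the flip and put $c_{x,y}=\Sigma T^{x,y}$.

\begin{PROP}\label{exist}
There is a compact quantum group $G=L\bowtie_TP$, monoidally equivalent to $L\times P$, with the following properties:

{\rm (1)} $\A_L$ and $\A_P$ are Hopf $*$-subalgebras of $\A_G$.

{\rm (2)} The representations $x\otimes y$, $x\in\Irr(L)$, $y\in\Irr(P)$, form a complete list of inequivalent irreducible representations of $G$.

{\rm (3)} $c_{x,y}\in\Mor_G(x\otimes y,y\otimes x)$.
\end{PROP}

\begin{proof}
Give the forgetful functor $x\boxtimes y\mapsto V_x\otimes V_y$ on $\Rep(L\times P)$ the tensor structure
$$1\otimes c_{x',y}^{-1}\otimes1:\ V_x\otimes V_y\otimes V_{x'}\otimes V_{y'}\longrightarrow V_x\otimes V_{x'}\otimes V_y\otimes V_{y'}.$$
It is unitary and natural, and it is associative by \eqref{mult}. Tannaka--Krein duality \cite{Wor2,NT} gives $G$. The tensor structure is unchanged on $\Rep(L)$ and on $\Rep(P)$, which gives (1). It identifies $x\otimes y$ with $x\boxtimes y$ by the identity map, and $y\otimes x$ with $x\boxtimes y$ by $c_{x,y}^{-1}$. This gives (2) and (3).
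\end{proof}

\begin{LM}\label{transfer}
Let $H$ be a quantum subgroup of $L\bowtie_TP$, and let $x\in\Rep(L)$, $y\in\Rep(P)$.

{\rm (1)} If $\xi,\xi'\in\Fix_H(x)$, then $(\xi'^*\otimes1)T^{x,y}(\xi\otimes1)\in\End_H(y)$.

{\rm (2)} If $\eta,\eta'\in\Fix_H(y)$, then $(1\otimes\eta'^*)T^{x,y}(1\otimes\eta)\in\End_H(x)$.

{\rm (3)} The operator $(\id\otimes\Tr)(T^{x,y})$ leaves $\Fix_H(x)$ invariant.
\end{LM}

\begin{proof}
The operator in (1) is the composition $(1\otimes\xi'^*)c_{x,y}(\xi\otimes1)$ of $H$-intertwiners, and (2) is similar. For (3), let $\xi\in\Fix_H(x)$, so that $U=c_{x,y}(\xi\otimes1)\in\Mor_H(y,y\otimes x)$. Let $(e_k)$ be an orthonormal basis of $V_y$. Since $P$ is of Kac type, $R=\sum_k\bar e_k\otimes e_k$ is fixed in $\bar y\otimes y$. So $(R^*\otimes1)(1\otimes U)R=(\id\otimes\Tr)(T^{x,y})\xi$ is fixed by $H$.
\end{proof}

A quantum subgroup $H$ of $G$ is {\bf central} if each irreducible representation of $G$ restricts on $H$ to a multiple of a one dimensional representation. Such an $H$ is normal. The {\em chain group} $c(G)$ is generated by symbols $[x]$, $x\in\Irr(G)$, with relations $[z]=[x][y]$ for $z\subset x\otimes y$. The central quantum subgroups are exactly the duals of the quotient groups of $c(G)$, embedded by $x_{ij}\mapsto\delta_{ij}[x]$. The dual of $c(G)$ is the {\bf center} of $G$ (cf.\ \cite{Patri,Ch2}).

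Recall from \cite{Wfree} that the non-trivial irreducible representations of a free product are the {\em reduced words} $x_1\otimes\cdots\otimes x_n$. Here each $x_s$ is a non-trivial irreducible representation of a factor, and consecutive letters belong to different factors.

\begin{PROP}\label{ends}
Assume that $L$ is a free product of at least two non-trivial factors and that $T$ is faithful on $L$. Let $(H,\pi)$ be a quantum subgroup of $G=L\bowtie_TP$.

{\rm (1)} If $\pi$ is injective on $\A_P$, then $H=G$.

{\rm (2)} If $\pi(\A_P)=\C1$, then $H$ is central.
\end{PROP}

\begin{proof}
We first note that for each non-trivial $x\in\Irr(L)$ there is $z\in\Irr(L)$ such that
\begin{equation}\label{noncomm}
z\otimes x\text{ is irreducible and does not occur in }x\otimes z.
\end{equation}
Indeed, write $x=x_1\otimes\cdots\otimes x_n$ and take a non-trivial irreducible $z$ from a factor other than that of $x_1$. Then $z\otimes x$ is reduced of length $n+1$. Each constituent of $x\otimes z$ either begins with $x_1$ or has length at most $n$.

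(1) Suppose that a non-trivial $x\in\Irr(L)$ has an $H$-fixed unit vector $\xi$. Every $y\in\Irr(P)$ remains irreducible on $H$, so $\rho_y(x_{\xi\xi})$ is a scalar by Lemma \ref{transfer}(1). By faithfulness, $x_{\xi\xi}$ is central in $\A_L$. But $z_{11}x_{\xi\xi}$ is a non-zero coefficient of $z\otimes x$, and $x_{\xi\xi}z_{11}$ is a coefficient of $x\otimes z$. This contradicts \eqref{noncomm}. So $\pi$ is injective on $\A_L$, by \eqref{inj}.

Now suppose that a non-trivial irreducible $x\otimes y$ has a non-zero $H$-fixed vector. Both $x$ and $\bar y$ are irreducible on $H$, so they are equivalent on $H$, and $x$ is non-trivial. For each $z\in\Irr(L)$ we get on $H$
$$z\otimes x\cong z\otimes\bar y\cong\bar y\otimes z\cong x\otimes z.$$
As $\pi$ is injective on $\A_L$, the two ends are equivalent as representations of $L$. This again contradicts \eqref{noncomm}. Hence $H=G$ by \eqref{inj}.

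(2) Let $x\in\Irr(L)$. By Lemma \ref{transfer}(2), $\End_H(x)$ contains $(\id\otimes\phi)(x)$ for every matrix coefficient $\phi$ of every $\rho_y$. These functionals separate the points of $\A_L$, so $\End_H(x)=\End(V_x)$. Thus $x$ restricts to a multiple of a one dimensional representation, and so does each $x\otimes y$.
\end{proof}

\section{Construction of Pairings}\label{pairings}

Let $m\geq2$. The algebra $A_u(m)$ is the universal $*$-algebra generated by the entries of an $m\times m$ matrix $u$ such that $u$ and $u^t$ are unitary. Put $w=u\otimes\bar u$, and let $P_m$ be the quantum group generated by the coefficients of $w$. By Banica \cite{B1,B2}, $P_m$ is the quantum automorphism group $A_{aut}(M_m,\tau)$ and has the fusion rules of $SO(3)$. Moreover the non-crossing pairings form a basis of $\Fix_{P_m}(w^{\otimes n})$, whose dimension is therefore the Catalan number $C_n$. Under $V_w=M_m$, the representation $w$ is the trace preserving action $a\mapsto u(a\otimes1)u^*$.

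\begin{LM}\label{fromrep}
Let $L$ be of Kac type and let $\rho:\A_L\to M_m$ be a unital $*$-homomorphism. Write
$$W^x=(\id\otimes\rho)(x)=\sum_{k,l}W^x_{kl}\otimes e_{kl}.$$
Then there is a pairing $T$ of $L$ with $A_u(m)$, and hence with $P_m$, such that $T^{x,u}=W^x$ and $T^{x,\bar u}=\sum(W^x_{kl})^*\otimes e_{kl}$.
\end{LM}

\begin{proof}
Since $x$ and $x^t$ are unitary, so are $W^x$ and its partial transposes. Hence $u_{kl}\mapsto(W^x_{kl})^t$ extends to a $*$-homomorphism on $A_u(m)$. Composing with the transpose gives a $*$-anti-homomorphism $\lambda_x$ with $\lambda_x(u_{kl})=W^x_{kl}$. Put $T^{x,y}=\sum\lambda_x(y_{kl})\otimes e_{kl}$. Its transpose is the image of the unitary $y^t$ under a $*$-homomorphism, so it is unitary. Naturality in $y$ is clear, and the second identity of \eqref{mult} holds because $\lambda_x$ reverses products. Naturality in $x$ and the identity $\lambda_{x\otimes x'}=(\lambda_x\otimes\lambda_{x'})\Delta$ are checked on the generators. The latter gives the first identity of \eqref{mult}.
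\end{proof}

\begin{DF}
We call $\rho$ {\bf separating} if there are orthogonal non-zero vectors $v,v'\in\C^m$ such that $(1\otimes v'^*)W^x(1\otimes v)$ is invertible for every non-trivial $x\in\Irr(L)$.
\end{DF}

\begin{LM}\label{faithful}
If $\rho$ is separating, then its pairing with $P_m$ is faithful on $L$.
\end{LM}

\begin{proof}
Otherwise, apply \eqref{inj} to the Hopf $*$-ideal $\bigcap\ker\rho_y$. We obtain a non-trivial $x\in\Irr(L)$ and $\xi\neq0$ such that $T^{x,w}$ fixes $\xi\otimes V_w$ pointwise. By \eqref{mult},
$$W^x_{12}(\xi\otimes v\otimes\bar v)=(T^{x,\bar u}_{13})^{-1}(\xi\otimes v\otimes\bar v).$$
The right side has $v$ in its second leg. Applying $v'^*$ to that leg gives $(1\otimes v'^*)W^x(\xi\otimes v)=0$, a contradiction.
\end{proof}

Let $K$ be a connected semisimple compact Lie group and $m\geq3$. Call $k=(k_1,\dots,k_m)\in K^m$ {\bf generic} if the $k_s$ freely generate a free group and the elements $k_1^{-1}k_s$ generate a dense subgroup of $K$. Almost every tuple is generic: the first condition holds almost everywhere by \cite{Eps}, and almost every pair generates a dense subgroup by \cite{Aue}. For an orthonormal basis $(e_s)$ of $\C^m$, with rank one projections $p_s$, define
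\begin{equation}\label{diag}
\rho(f)=\sum_sf(k_s)p_s,\qquad f\in\A_K.
\end{equation}

\begin{LM}\label{examples}
{\rm (1)} If $k$ is generic, then \eqref{diag} is separating.

{\rm (2)} An inner unitary quantum group has separating representations in all sufficiently large dimensions.
\end{LM}

\begin{proof}
(1) Take $v=\sum_se_s$ and $v'=me_1-v$. The operator in question is
$$x(k_1)\sum_{s\geq2}\bigl(1-x(k_1^{-1}k_s)\bigr).$$
A vector in its kernel is fixed by all the unitaries $x(k_1^{-1}k_s)$, hence by $K$. So it is zero.

(2) Let $\rho_0:\A_L\to M_d$ have no non-zero Hopf $*$-ideal in its kernel, and let $m>d^2$. Take for $\rho$ the sum of $d$ copies of $\rho_0$ and $m-d^2$ copies of the counit. The first summand has a unit vector $\zeta$ implementing the state $\frac1d\Tr\circ\rho_0$. Let $e$ be a unit vector of the second, and put $v=\zeta+e$, $v'=\zeta-e$. The operator in question is $(\id\otimes\frac1d\Tr)(W_0)-1$, where $W_0=(\id\otimes\rho_0)(x)$.

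Suppose a unit vector $\xi$ lies in its kernel. Then the unitary $W_0$ fixes $\xi\otimes\C^d$ pointwise. So $\rho_0$ vanishes on the $*$-ideal generated by the entries of $x(\xi\otimes1)-\xi\otimes1$. This is a Hopf $*$-ideal, that of the stabilizer of $\xi$. It is non-zero because $x$ is irreducible and non-trivial, a contradiction.
\end{proof}

\begin{LM}\label{free}
Let $\rho_i:\A_{L_i}\to M_m$ be separating for $i=1,\dots,r$. For almost every $(g_i)\in U(m)^r$, the representation of $\A_{L_1*\cdots*L_r}$ that restricts to $\Ad(g_i)\circ\rho_i$ on $\A_{L_i}$ is separating.
\end{LM}

\begin{proof}
After unitary conjugations we may use the same orthonormal pair $v,v'$ for all $i$. Let $x=x_1\otimes\cdots\otimes x_n$ be a reduced word, with $x_s\in\Irr(L_{i_s})$. Write $W^{x_s}=(\id\otimes\rho_{i_s})(x_s)$. Suppressing leg numbers, we must consider
$$v'^*\,g_{i_1}W^{x_1}g_{i_1}^{-1}\cdots g_{i_n}W^{x_n}g_{i_n}^{-1}\,v\ \in\ \End(V_x).$$
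Its determinant is a regular function on $GL_m(\C)^r$. The group $U(m)^r$ is connected and Zariski dense, and there are countably many $x$. So it suffices to show that this function is not identically zero.

Let $N=vv'^*$, so that $N^2=0$, $Nv=0$ and $v'^*N=0$. Take $g_j=1+jtN$ with $t\in\C$. Then $g_j^{-1}g_l=1+(l-j)tN$. The operator above becomes a polynomial in $t$ of degree $n-1$, with leading coefficient
$$\prod_{s<n}(i_{s+1}-i_s)\ \bigotimes_{s=1}^n(1\otimes v'^*)W^{x_s}(1\otimes v).$$
This is invertible, so the operator is invertible for large $t$.
\end{proof}

Given an orthonormal basis $(e_s)$ and a word $\omega\in\{1,\dots,m\}^{2n}$, put
$$e_\omega=e_{\omega_1}\otimes\bar e_{\omega_2}\otimes\cdots\otimes e_{\omega_{2n-1}}\otimes\bar e_{\omega_{2n}}\in V_w^{\otimes n}.$$
Regard the letters as the generators of $\Z_2^{*m}$, and call $\omega$ {\bf closed} if its product is $1$. For the representation \eqref{diag}, Lemma \ref{fromrep} and \eqref{mult} give
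\begin{equation}\label{weights}
T^{x,w^{\otimes n}}(\xi\otimes e_\omega)=x(k_\omega)\xi\otimes e_\omega,\qquad
k_\omega=k_{\omega_{2n}}^{-1}k_{\omega_{2n-1}}\cdots k_{\omega_2}^{-1}k_{\omega_1}.
\end{equation}
If $k$ is generic, then $k_\omega=1$ exactly when $\omega$ is closed.

The next lemma also follows from Theorem 3.1 of \cite{Ch3}.

\begin{LM}\label{generation}
Let $(e_s)$ and $(f_t)$ be orthonormal bases with $\langle e_s,f_t\rangle\neq0$ for all $s,t$. A vector of $V_w^{\otimes n}$ that is supported on closed words in both bases is fixed by $P_m$.
\end{LM}

\begin{proof}
The space of such vectors contains the non-crossing pairings, so it suffices to bound its dimension by $C_n$. Let $\eta=\sum\phi(\omega)e_\omega$ be a non-zero vector of this space.

In a closed word each letter occurs equally often in odd and in even positions. So $\eta$ is fixed by the diagonal tori of both bases. The complex Lie algebra they generate is stable under the first torus and contains the projection onto $f_1$, all of whose entries in the first basis are non-zero. It is therefore $\mathfrak{gl}_m$, and $\mathfrak{gl}_m$ annihilates $\eta$.

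View words as walks from the identity $o$ in the Cayley tree of $\Z_2^{*m}$, whose edges are labelled by the letters. Let $R$ be the ray from $o$ with labels $1,2,1,2,\dots$. There are $C_n$ closed walks of length $2n$ inside $R$. We show that $\phi$ is non-zero on one of them, which gives the bound.

\smallskip
{\em Step 1: invariance along a line.}
Let $a\neq b$ be letters, and let $\ell=z\langle a,b\rangle$ be a line with labels $a,b$, where $z$ is its vertex nearest to $o$. Let $\omega$ be a closed walk whose set $I$ of steps along $\ell$ is non-empty. The other steps form a walk from $o$ to $z$, closed excursions between consecutive steps of $I$, and a walk from $z$ to $o$. In particular the positions in $I$ alternate in parity.

For $\theta\in\{a,b\}^I$, let $\omega[\theta]$ be obtained from $\omega$ by putting $\theta$ in the positions $I$. This walk ends at $z\theta z^{-1}$, and its steps along $\ell$ are again those of $I$.

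Let $X$ be one of the matrix units $e_{ab},e_{ba}$. The coefficient of $e_{\omega[\theta]}$ in $X\eta=0$ is a signed sum of values of $\phi$, on words obtained from $\omega[\theta]$ by exchanging $a$ and $b$ in one position $p$. Suppose such a word is closed, and let $z'$ be the vertex where step $p$ of $\omega[\theta]$ starts. Then $z\theta z^{-1}=z'(ab)^{\pm1}z'^{-1}$. The free factor $\langle a,b\rangle$ is malnormal, so $z'\in\ell$ and $p\in I$.

Thus only positions in $I$ contribute. This means that $\theta\mapsto\phi(\omega[\theta])$ is an $\mathfrak{sl}_2$-invariant tensor in an alternating product of copies of $\C^2$ and its dual. By the classical invariant theory of $SL_2$,
\begin{equation}\label{local}
\phi(\omega[\theta])=\sum_\sigma c_\sigma\delta_\sigma(\theta).
\end{equation}
Here $\sigma$ runs over the non-crossing pairings of $I$, and $\delta_\sigma(\theta)$ is $1$ if $\theta$ is constant on each pair and $0$ otherwise.

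\smallskip
{\em Step 2: folding.}
The {\em area} of a walk is the sum of the distances from $o$ to its successive vertices. Among the walks of maximal area in the support of $\phi$, let $\omega$ be lexicographically least. Suppose it leaves $R$, for the first time at step $p$, from the vertex $z$ and with label $b$. Let $a$ label the forward edge of $R$ at $z$. Then $a<b$, and $z$ is the vertex of $\ell=z\langle a,b\rangle$ nearest to $o$. We apply Step 1 to $\ell$ and write $\omega=\omega[\theta_0]$.

Let $h_\theta(j)$ be the distance from $z$ after the first $j$ steps of $\theta$. Let $d_\sigma(j)$ be the number of pairs of $\sigma$ with exactly one end among the first $j$ positions of $I$. The function $d_\sigma$ determines $\sigma$, and $\delta_\sigma(\theta)=1$ implies $h_\theta\leq d_\sigma$. Let $\theta_\sigma$ be the walk with $h_{\theta_\sigma}=d_\sigma$ in the half of $\ell$ that starts with the edge $a$. Then $\delta_\sigma(\theta_\sigma)=1$.

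Since $\phi(\omega)\neq0$, some $\sigma$ has $c_\sigma\neq0$ and $d_\sigma\geq h_{\theta_0}$. Choose one with $d_\sigma$ maximal in the pointwise order, and put $\omega'=\omega[\theta_\sigma]$. By \eqref{local}, $\phi(\omega')=c_\sigma\neq0$.

Consider a vertex on an excursion based at $z''\in\ell$, at distance $\delta\geq0$ from $z''$. Its distance from $o$ is $d(o,z)+d(z,z'')+\delta$ if $z''\neq z$, and at most this number if $z''=z$. So passing from $\omega$ to $\omega'$ decreases no distance from $o$, and it increases the area unless $d_\sigma=h_{\theta_0}$. Hence $d_\sigma=h_{\theta_0}$, and $\omega'$ has maximal area.

Now $\theta_\sigma$ is $\theta_0$ folded onto the half of $\ell$ that starts with $a$. Before step $p$ the walk $\omega$ stays in $R$, and so meets $\ell$ only in that half. Therefore $\omega'$ agrees with $\omega$ before position $p$ and has $a<b$ there. This contradicts the choice of $\omega$, so $\omega$ lies in $R$.
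\end{proof}

\section{Simplicity of $L\bowtie_TP_m$}\label{main}

All the results of this section come from the following one.

\begin{THM}\label{central}
Let $m\geq3$, and let $K_1,K_2$ be simple compact Lie groups with trivial center. Let $G_0$ be a compact matrix quantum group of Kac type, possibly trivial, with a separating representation of dimension $m$. Put $L=G_0*K_1*K_2$. There is a pairing $T$ such that every proper quantum subgroup of $G=L\bowtie_TP_m$ is central.
\end{THM}

\begin{proof}
Choose any generic tuples in $K_1^m$ and $K_2^m$. By Lemmas \ref{examples} and \ref{free}, there is a separating $\rho:\A_L\to M_m$ whose restrictions to $K_1$ and $K_2$ have the form \eqref{diag}, for orthonormal bases $(e_s)$ and $(f_t)$ respectively. Let $p_s$ and $q_t$ be the corresponding projections. We may also arrange that
\begin{equation}\label{position}
\text{the numbers }\beta_{st}=\Tr(p_sq_t)\text{ are non-zero and pairwise distinct.}
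\end{equation}
Indeed, for $m\geq3$ the functions $|g_{st}|^2$ on $U(m)$ are non-zero and pairwise distinct, as one sees on permutation matrices. They are analytic, so \eqref{position} holds for almost every choice in Lemma \ref{free}.

Let $T$ be the pairing of $\rho$. It is faithful on $L$ by Lemma \ref{faithful}. Let $(H,\pi)$ be a proper quantum subgroup of $G$. By Proposition \ref{ends}(1), $\pi$ is not injective on $\A_{P_m}$. By Proposition \ref{ends}(2), it suffices to prove that $w$ is trivial on $H$.

For $i=1,2$ we have $\pi(\A_{K_i})=\A_{H_i}$ for a closed subgroup $H_i$ of $K_i$. Let $D_1$ and $D_2$ be the subalgebras of $V_w=M_m$ spanned by the $p_s$ and by the $q_t$. In Steps 1 and 2 we write the proof for $i=1$, with generic tuple $k$. The case $i=2$ is the same.

\smallskip
{\em Step 1. If $H_i=K_i$, then every $\eta\in\Fix_H(w^{\otimes n})$ is supported on closed words in the $i$-th basis.}

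Write $\eta=\sum\phi(\omega)e_\omega$, and let $\mu$ be the measure $\sum|\phi(\omega)|^2\delta_{k_\omega}$ on $K_1$. By \eqref{weights} and Lemma \ref{transfer}(2), $x(\mu)$ commutes with $x(K_1)$ for every $x\in\Irr(K_1)$. So $\mu$ is invariant under conjugation. Its support is finite, while $K_1$ is connected with trivial center. Hence $k_\omega=1$ whenever $\phi(\omega)\neq0$.

\smallskip
{\em Step 2. If $H_i\neq K_i$, then $D_i$ is invariant under $H$.}

Put $\nu=\sum_{s,t}\delta_{k_t^{-1}k_s}$ and let $Y$ be its support. By \eqref{weights}, $(\id\otimes\Tr)(T^{x,w})=x(\nu)$ for $x\in\Rep(K_1)$. If $h$ is the Haar measure of $H_1$, then Lemma \ref{transfer}(3) gives $h*\nu*h=\nu*h$. Comparing supports, we get $H_1YH_1=YH_1$.

Let $H_1^0$ be the identity component of $H_1$, and let $\gamma\in Y$. The connected set $H_1^0\gamma$ lies in the finite union of cosets $YH_1$, and hence in $\gamma H_1$. So $\gamma^{-1}H_1^0\gamma\subset H_1^0$. The set $Y$ is symmetric and generates a dense subgroup, so $H_1^0$ is normal in $K_1$. It is proper, hence trivial, and $H_1$ is finite.

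For $s\neq t$ the element $k_t^{-1}k_s$ has infinite order, so it is not in $H_1$. By the Peter--Weyl theorem, some $x\in\Rep(K_1)$ has a unit vector $\xi$ that is fixed by $H_1$ and by none of these finitely many elements. The operator $(\xi^*\otimes1)T^{x,w}(\xi\otimes1)$ lies in $\End_H(w)$ by Lemma \ref{transfer}(1). It multiplies $e_s\otimes\bar e_t$ by $\xi^*x(k_t^{-1}k_s)\xi$, which equals $1$ exactly when $s=t$. So $D_1$ is one of its eigenspaces.

\smallskip
{\em Step 3. Both $D_1$ and $D_2$ are invariant under $H$.}

By \eqref{inj}, some $w^{\otimes n}$ has a vector that is fixed by $H$ and not by $P_m$. By Lemma \ref{generation} and Step 1, one of the $H_i$ is proper, say $H_1$. By Step 2, the orthogonal projection $E$ onto $D_1$ lies in $\End_H(w)$.

The bilinear form $\Tr(ab)$ on $M_m$ identifies $\End_H(w)$ with $\Fix_H(w^{\otimes2})$. Suppose $H_2=K_2$. By Step 1, the vector corresponding to $E$ is fixed by the unitary group of $D_2$. So conjugation by this group preserves $D_1$. The group is connected, so it fixes each $p_s$. Then $p_s$ commutes with $q_t$, and $\beta_{st}\in\{0,1\}$, contrary to \eqref{position}. Hence $H_2\neq K_2$, and Step 2 applies to $D_2$.

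\smallskip
{\em Step 4. The representation $w$ is trivial on $H$.}

Let $\alpha:M_m\to M_m\otimes\A_H$ be the action of $H$, a unital $*$-homomorphism that preserves $\Tr$. By Step 3,
$$\alpha(p_s)=\sum_{s'}p_{s'}\otimes a_{s's},\qquad\alpha(q_t)=\sum_{t'}q_{t'}\otimes b_{t't}.$$
The $a_{s's}$ are projections with $\sum_{s'}a_{s's}=1$, so for fixed $s$ they are mutually orthogonal. The same holds for the $b_{t't}$. Invariance of the trace of $p_sq_t$ gives
$$\sum_{s',t'}\beta_{s't'}\,a_{s's}b_{t't}=\beta_{st}1.$$
Multiplying by $a_{s's}$ on the left and by $b_{t't}$ on the right, we get $(\beta_{s't'}-\beta_{st})a_{s's}b_{t't}=0$. By \eqref{position}, $a_{s's}b_{t't}=0$ unless $(s',t')=(s,t)$. Summing over $t'$, respectively over $s'$, gives $a_{s's}=0$ for $s'\neq s$ and $b_{t't}=0$ for $t'\neq t$. So $\alpha$ fixes $D_1$ and $D_2$ pointwise. These generate $M_m$, since $p_sq_1p_{s'}\neq0$ for all $s,s'$.
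\end{proof}

\begin{THM}\label{embed}
Let $G_0$ be an inner unitary compact matrix quantum group of Kac type. Then $G_0$ is a quotient of a compact matrix quantum group $G$ such that $c(G)\cong c(G_0)$ and every proper quantum subgroup of $G$ is central. In particular $G$ has property $FD$.

Suppose that $G_0$ is connected and has no non-trivial representations of dimension one, and that $c(G_0)$ has no non-trivial torsion-free quotient. Then $G$ is simple.
\end{THM}

\begin{proof}
By Lemma \ref{examples}(2), Theorem \ref{central} applies for large $m$, say with $K_1=K_2=SO(3)$. The resulting $G$ is a compact matrix quantum group, and $\A_{G_0}\subset\A_G$.

Each of $K_1$, $K_2$, $P_m$ is generated by its adjoint representation, which is irreducible and occurs in its own tensor square. So all their irreducible representations have trivial class in $c(G)$. Conversely, the grading of $\Rep(G_0)$ by $c(G_0)$ extends to $\Rep(L\times P_m)$, with these representations in degree $1$. Hence $c(G)\cong c(G_0)$.

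Assume the additional hypotheses. A non-trivial irreducible representation of $G$ has the form $z=z_1\otimes\cdots\otimes z_n$, where each $z_j$ is a non-trivial irreducible representation of one of $G_0,K_1,K_2,P_m$. So $\dim z\geq\dim z_1>1$. Moreover $z\otimes\bar z$ contains $z_1\otimes\bar z_1$, and hence a non-trivial irreducible representation of one of these four connected quantum groups. Thus $G$ is connected.

Finally, a proper quantum subgroup of $G$ is the dual of a quotient of $c(G_0)$. It is connected only if that quotient is torsion-free, and is then trivial.
\end{proof}

\begin{THM}\label{nosub}
Let $r\geq2$ and $m\geq3$, and let $K_1,\dots,K_r$ be simple compact Lie groups with trivial center. There are continuously many non-isomorphic quantum groups $G=(K_1*\cdots*K_r)\bowtie_TP_m$ whose only quantum subgroups are $\{e\}$ and $G$. They are simple and have property $FD$.
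\end{THM}

\begin{proof}
By Lemmas \ref{examples}(1) and \ref{free}, $G_0=K_3*\cdots*K_r$ has a separating representation of dimension $m$. So Theorem \ref{central} applies. The proof of Theorem \ref{embed} shows that $c(G)$ is trivial, that $G$ is connected, and that $G$ has no non-trivial representations of dimension one. It remains to count isomorphism classes.

Consider the pairs $x,y\in\Irr(G)$ for which $x\otimes y$ is irreducible and equivalent to $y\otimes x$. A unitary intertwiner $U:x\otimes y\to y\otimes x$ is unique up to a phase. So the numbers $|\Tr(\Sigma^{-1}U)|$ form a countable set that depends only on the isomorphism class of $G$.

Take for $x$ the adjoint representation of $K_1$, with character $\chi$, and for $y$ the non-trivial constituent of $w$. By \eqref{weights}, the set contains the absolute value of
$$\Phi(k)=\sum_{s,t}\chi(k_t^{-1}k_s)-\dim x,$$
where $k$ is the generic tuple chosen in $K_1^m$. The function $\Phi$ is real, analytic and non-constant, so its level sets are null. The generic tuples contain a compact set of positive measure. Its image under $|\Phi|$ is compact and uncountable, and so has the cardinality of the continuum. Each isomorphism class accounts for only countably many of these values.
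\end{proof}

\noindent
{\bf Remarks.}
(a) Suppose that $L$ and $P$ are not cocommutative and that all proper quantum subgroups of $L\bowtie_TP$ are central. Then $T$ is faithful on $L$. Indeed, it descends to the quantum subgroup $L'$ defined by $\bigcap\ker\rho_y$, and $L'\bowtie_TP$ is a non-central quantum subgroup, so $L'=L$. Likewise $T$ is faithful on $P$.

Faithfulness on one factor forces that factor to be cocommutative if the algebra of the other is commutative. As $P_2=SO(3)$, Theorem \ref{nosub} therefore fails for $r=1$ and for $m=2$. Also, if $P$ is a compact matrix quantum group, then $\rho_y$ for a self-conjugate generating $y$ shows that $L$ is inner unitary. So this hypothesis of Theorem \ref{embed} cannot be avoided by other twisted products.

(b) A simple quantum group with property $FD$ is always of Kac type, and hence so are its quotients. Otherwise the characters $f_{it}$, $t\in\mathbb R$, of \cite{Wor1} would generate a non-trivial connected abelian subgroup, which would be proper and normal.

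(c) The quantum groups of Theorem \ref{nosub} have no characters other than the counit. All of their maximal tori in the sense of Banica and Patri \cite{BP} are trivial. In particular, a connected compact matrix quantum group need not be generated by its tori (cf.\ \cite{Btori}).

\medskip
We have not been able to settle the following questions.

\begin{PROB}
{\rm (1)} Does Theorem \ref{embed} hold for all compact matrix quantum groups of Kac type?

{\rm (2)} Can a simple compact quantum group with property $FD$ be almost classical, or have property $F$?
\end{PROB}

\section{Simplicity of Almost Classical Quantum Groups}\label{classical}

Let $G$ have the representation ring of a compact group $K$, and identify $\Irr(G)$ with $\Irr(K)$. Finite generation, connectedness and the absence of non-trivial one dimensional representations are all properties of the fusion rules. Together they hold for $G$ exactly when $K$ is a connected semisimple Lie group. We assume this from now on.

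The Hopf $*$-subalgebras of $\A_G$ correspond to the sets $\Irr(K/N)$, where $N$ is a closed normal subgroup of $K$. If $M$ is a normal quantum subgroup of $G$, then $\Irr(G/M)=\Irr(K/N)$ for a unique $N$. By Lemma 4.4 of \cite{Wsimple}, $N$ determines $M$. If $N=K$, then $M=G$.

If $N$ is central in $K$, then central characters grade $\Irr(K)$ by $\hat N$. This grading embeds the finite group $N$ as a central subgroup of $G$, with $\Irr(G/N)=\Irr(K/N)$ (cf.\ Theorem 7.1 of \cite{Patri}). So in this case $M=N$.

\begin{THM}\label{F}
The quantum group $G$ is simple with property $F$ if and only if $K$ is simple.
\end{THM}

\begin{proof}
If $K$ is simple, then its proper closed normal subgroups are central. By the above, $G$ has property $F$ and its proper normal quantum subgroups are finite. So $G$ is simple.

Conversely, suppose that $G$ has property $F$ and that $K$ is not simple. Let $N$ be a simple factor of $K$ and $N'$ the product of the others. There is a normal quantum subgroup $M$ with $\Irr(G/M)=\Irr(K/N)$, and $M$ is neither $\{e\}$ nor $G$. We show that $M$ is connected, so that $G$ is not simple.

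Each $x\in\Irr(K)$ restricts on $N$ to a multiple of an irreducible representation $t(x)$. If $\Mor_M(x,x')\neq0$, then $\bar x\otimes x'$ contains an element of $\Irr(K/N)$, so $t(x)=t(x')$. Also, $\Irr(K/N')$ meets $\Irr(K/N)$ only in the trivial representation. So by \eqref{inj} the elements of $\Irr(K/N')$ remain irreducible and inequivalent on $M$.

Let $v\in\Irr(M)$ be non-trivial, and choose $x\in\Irr(G)$ whose restriction contains $v$. Then $t(x)$ is non-trivial. Let $y\in\Irr(K/N')$ be the adjoint representation of $N$. The product $t(x)\otimes t(y)$ contains both $t(x)$ and the Cartan product. So $x\otimes y$ has constituents $x',x''$ with $t(x')\neq t(x'')$, and these are disjoint on $M$.

Since $x\subset x'\otimes\bar y$, Frobenius reciprocity gives $\Mor_M(v\otimes y,x')\neq0$, and likewise for $x''$. Thus $v\otimes y$ is reducible, that is,
$$\dim\Mor_M(\bar v\otimes v,\,y\otimes\bar y)\geq2.$$
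So $\bar v\otimes v$ contains the restriction of a non-trivial element of $\Irr(K/N')$. The tensor powers of that element have infinitely many inequivalent constituents. Hence the coefficients of $v$ generate an infinite dimensional algebra.
\end{proof}

Theorem \ref{F} contains the simplicity and property $F$ assertions of Theorems 4.1, 4.7, 5.1, 5.4 and 5.6 of \cite{Wsimple}. Without property $F$, more representation rings occur.

\begin{THM}\label{semisimple}
Let $K$ be a non-trivial connected semisimple compact Lie group. Then Rieffel's deformation $K_J$ along a maximal torus is simple for almost every $J$.
\end{THM}

\begin{proof}
The deformation \cite{Rf} is determined by a real skew-symmetric form $s$ on the weight lattice. It has the representation category of $K$. The tensor structure of the forgetful functor is multiplied by $e^{\pi is(\lambda,\mu)}$ on tensors of weights $(\lambda,\mu)$. Therefore the flip composed with multiplication by $e^{2\pi is(\lambda,\mu)}$ intertwines $x\otimes y$ with $y\otimes x$. For almost every $s$, we have $s(\lambda,\mu)\notin\Z$ whenever $\lambda$ and $\mu$ are roots of different simple factors.

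Fix such an $s$, and let $M$ be normal in $K_J$, with $\Irr(K_J/M)=\Irr(K/N)$. It suffices to show that $N$ is central or equal to $K$. If not, then $N$ contains a simple factor $K_1$ and does not contain another one, $K_2$. Let $y$ and $x$ be the adjoint representations of $K_1$ and $K_2$.

The group $N$ centralizes $K_2$, so $x$ is trivial on $M$. Take a root vector $\xi\in V_x$ of weight $\lambda$. As in Lemma \ref{transfer}(1), multiplication by $e^{2\pi is(\lambda,\mu)}$ on the weight spaces of $V_y$ is an element of $\End_M(y)$. It equals $1$ on the zero weight space and differs from $1$ on the root spaces, so $y$ is reducible on $M$.

On the other hand, no non-trivial constituent of $y\otimes\bar y$ is trivial on $K_1\subset N$. So $\dim\Fix_M(y\otimes\bar y)=1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} Andruskiewitsch, N. and Bichon, J.:
Examples of inner linear Hopf algebras, arXiv:0911.5585.

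\bibitem{Aue} Auerbach, H.:
Sur les groupes lin\'eaires born\'es (III),
{\em Studia Math.} {\bf 5}, 43--49 (1934).

\bibitem{B1} Banica, T.:
Le groupe quantique compact libre $U(n)$,
{\em Commun. Math. Phys.} {\bf 190}, 143--172 (1997).

\bibitem{Bvertex} Banica, T.:
Hopf algebras and subfactors associated to vertex models,
{\em J. Funct. Anal.} {\bf 159}, 243--266 (1998).

\bibitem{B2} Banica, T.:
Symmetries of a generic coaction,
{\em Math. Ann.} {\bf 314}, 763--780 (1999).

\bibitem{Btori} Banica, T.:
Compact quantum groups generated by their tori, arXiv:1903.03885.

\bibitem{BB} Banica, T. and Bichon, J.:
Hopf images and inner faithful representations,
{\em Glasgow Math. J.} {\bf 52}, 677--703 (2010).

\bibitem{BP} Banica, T. and Patri, I.:
Maximal torus theory for compact quantum groups,
{\em Illinois J. Math.} {\bf 61}, 151--170 (2017).

\bibitem{BM} Burger, M. and Mozes, S.:
Lattices in product of trees,
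{\em Publ. Math. IH\'ES} {\bf 92}, 151--194 (2000).

\bibitem{Ch1} Chirvasitu, A.:
Free unitary groups are (almost) simple, arXiv:1210.4779.

\bibitem{Ch2} Chirvasitu, A.:
Centers, cocenters and simple quantum groups, arXiv:1212.4763.

\bibitem{Ch3} Chirvasitu, A.:
Topological generation results for free unitary and orthogonal groups, arXiv:1904.03974.

\bibitem{DT} Doi, Y. and Takeuchi, M.:
Multiplication alteration by two-cocycles: the quantum version,
{\em Comm. Algebra} {\bf 22}, 5715--5732 (1994).

\bibitem{Eps} Epstein, D. B. A.:
Almost all subgroups of a Lie group are free,
{\em J. Algebra} {\bf 19}, 261--262 (1971).

\bibitem{NT} Neshveyev, S. and Tuset, L.:
{\em Compact Quantum Groups and Their Representation Categories},
Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{Nis} Nisnevich, V. L.:
\"Uber Gruppen, die durch Matrizen \"uber einem kommutativen Feld isomorph darstellbar sind,
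{\em Mat. Sbornik} {\bf 8}, 395--403 (1940).

\bibitem{Patri} Patri, I.:
Normal subgroups, center and inner automorphisms of compact quantum groups, arXiv:1305.1080.

\bibitem{Rf} Rieffel, M.:
Compact quantum groups associated with toral subgroups,
{\em Contemp. Math.} {\bf 145}, 465--491 (1993).

\bibitem{Wfree} Wang, S.:
Free products of compact quantum groups,
{\em Commun. Math. Phys.} {\bf 167}, 671--692 (1995).

\bibitem{Wsimple} Wang, S.:
Simple compact quantum groups I,
{\em J. Funct. Anal.} {\bf 256}, 3313--3341 (2009), arXiv:0810.5734.

\bibitem{Wsurvey} Wang, S.:
On the problem of classifying simple compact quantum groups, arXiv:1303.1842.

\bibitem{Wor1} Woronowicz, S. L.:
Compact matrix pseudogroups,
{\em Commun. Math. Phys.} {\bf 111}, 613--665 (1987).

\bibitem{Wor2} Woronowicz, S. L.:
Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups,
{\em Invent. Math.} {\bf 93}, 35--76 (1988).

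\end{thebibliography}
\end{document}
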